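\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\sums}{\mathop{{\sum}^*}}

\begin{document}
\title{At least 93.49\% of the zeros of Dirichlet $L$-functions are simple}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M26, 11M06, 11N35}
\keywords{simple zeros; distinct zeros; pair correlation; large sieve.}

\begin{abstract}
We prove, without any hypothesis, that at least 96.745\% of the zeros in the family of primitive Dirichlet $L$-functions are distinct and at least 93.49\% are simple. The height may be as large as a small power of the conductor. The main point is that test functions whose Fourier transform is negative beyond the known range of pair correlation can be used, with almost no loss, when there may be zeros off the critical line. We also obtain a bound for heights up to any fixed power of the conductor.
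\end{abstract}
\maketitle

\section{Introduction}
For a primitive character $\chi$ (mod $q$), let $N(T,\chi)$ count, with multiplicity, the zeros $\rho=\beta+i\gamma$ of $L(s,\chi)$ with $0<\beta<1$ and $|\gamma|\le T$. Then
\begin{align}\label{count}
 N(T,\chi)=\frac T\pi\log\frac{qT}{2\pi e}+O(\log qT),\qquad T\ge3.
\end{align}
Let $N_d(T,\chi)$ be the number of distinct zeros in this region, $N_s(T,\chi)$ the number of simple zeros, and $N_{0,s}(T,\chi)$ the number of simple zeros with $\beta=1/2$. One expects all four numbers to be equal.

We average over the characters and the conductors. Fix a smooth function $\Psi\ge0$ with compact support in $(0,\infty)$, not identically zero, and put
\[
 N(T,Q)=\sum_q\frac{\Psi(q/Q)}{\phi(q)}\sums_{\chi\,(\mathrm{mod}\,q)}N(T,\chi),
\]
where $*$ indicates primitive characters. Define $N_d(T,Q)$, $N_s(T,Q)$ and $N_{0,s}(T,Q)$ in the same way.

Conrey, Iwaniec and Soundararajan \cite{CIS} showed by Levinson's method that more than half of the zeros in this family are simple and on the critical line. For $(\log Q)^6\le T\le(\log Q)^A$, Wu \cite{Wu} obtained the proportions 80.13\% for distinct zeros and 60.261\% for simple zeros. Under the Generalized Riemann Hypothesis (GRH) he obtained 83.216\% and 66.433\%.

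Under GRH, Montgomery's pair correlation method \cite{Mon} gives more. With a fixed smooth weight on the ordinates, Chandee, Lee, Liu and Radziwi\l\l\ \cite{CLLR} found that $11/12$ of the zeros are simple. This was raised to 93.22\% by Sono \cite{So}, to 93.50\% by Chirre, Gon\c calves and de Laat \cite{CGL}, and to 93.508\% by Xu \cite{Xu}. The gain in \cite{CGL} comes from test functions that are not band-limited.

In 2026 Alp\"oge and Furman \cite{AF}, with an argument found by Claude, removed the Riemann Hypothesis from the band-limited form of Montgomery's method; see also Lamzouri \cite{La}. For the present family, \cite[Remark 7.2]{AF} states the proportions 90.5\% for distinct zeros and 81.1\% for simple zeros on the critical line. Hua and Yang \cite{HY} treated a single prime modulus. For the zeta-function, Knausg\aa rd \cite{Kn} improved on \cite{AF} by using the interaction between neighbouring zeros.

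In this work we make the functions of the type used in \cite{CGL} available unconditionally, and we prove the required pair correlation bound in the whole range that \cite{CLLR} reaches under GRH. Our results are as follows.

\begin{theorem}\label{thm1}
There is an absolute constant $\delta>0$ such that, for all sufficiently large $Q$ and $(\log Q)^3\le T\le Q^\delta$,
\[
 N_d(T,Q)\ge0.96745\,N(T,Q),\qquad N_s(T,Q)\ge0.9349\,N(T,Q).
\]
\end{theorem}

The second constant is within $0.0002$ of the conditional constants of \cite{CGL,Xu}. For larger heights we have the following bound, which is $23/27$ when $T=Q$.

\begin{theorem}\label{thm2}
Fix $A>0$ and put $\Delta=\log(Q^2T)/\log(QT)$. As $Q\to\infty$, uniformly for $(\log Q)^3\le T\le Q^A$,
\[
 N_{0,s}(T,Q)\ge\Big(1-\frac1{3\Delta^2}-o(1)\Big)N(T,Q).
\]
\end{theorem}

\section{sketch of the proof}
We write $e(x)=e^{2\pi ix}$ and assume throughout that $(\log Q)^3\le T\le Q^A$. Put
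\[
 \LL=\log(QT),\qquad \NN=\frac{T\LL}\pi,\qquad
 \E\,Y=\frac1\QQ\sum_q\frac{\Psi(q/Q)}{\phi(q)}\sums_{\chi\,(\mathrm{mod}\,q)}Y(\chi),
\]
where $\QQ\asymp Q$ is chosen so that $\E\,1=1$. By \eqref{count}, $N(T,\chi)\sim\NN$ for every $\chi$ in the family. Implied constants may depend on $A$, $\Psi$ and the fixed test functions.

Write the nontrivial zeros as $\rho=1/2+ir_\rho$. By the functional equation, the multiset of the $r_\rho$ is closed under complex conjugation. We localize it with the entire function
\begin{align}\label{W}
 W(r)=\frac{\LL}{T\sqrt\pi}\int_{-T}^T\exp\big(-\LL^2(r-t)^2/T^2\big)\,dt.
\end{align}
For a fixed $0<\delta<1/(1+A)$ let
\[
 \theta=\frac{\Delta-\delta}2\in(\tfrac12,1),\qquad z_\rho=\frac{\theta\LL r_\rho}{2\pi},\qquad
 F_\chi(\alpha)=\sum_\rho W(r_\rho)e(\alpha z_\rho).
\]
The theorems come from comparing two bounds for a mean square of $F_\chi$. The upper bound is arithmetic.

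\begin{proposition}\label{upper}
For every fixed continuous even function $K\ge0$ on $[-2,2]$,
\[
 \E\int_{-2}^2K|F_\chi|^2\le\Big(\frac{K(0)}\theta+\int_{-2}^2K(\alpha)\min(\theta|\alpha|,1)\,d\alpha+o(1)\Big)\NN.
\]
\end{proposition}

The lower bound holds for general exponential sums. Let $\ZZ$ and $\ZZ'$ be finite multisets of complex numbers, each closed under conjugation, and let
\begin{align}\label{F}
 F(\alpha)=\sum_{z\in\ZZ}e(\alpha z)+\sum_{z\in\ZZ'}w_ze(\alpha z),\qquad w_{\bar z}=\overline{w_z},\quad|w_z|\le2.
\end{align}
The second sum will hold the zeros with $|\gamma|$ close to $T$. We write $|\ZZ|$ for the number of elements with multiplicity and $d(\ZZ)$ for the number of distinct elements, and we put
\[
 c(\ZZ)=3|\ZZ|-2d(\ZZ).
\]
A point of multiplicity $m$ contributes $3m-2$ to $c(\ZZ)$, and this is $m^2$ when $m\le2$.

\begin{proposition}\label{lower}
There are a continuous even function $K\ge0$ on $[-2,2]$ and a number $\psi_0>0$ such that
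\begin{align}\label{const}
 K(0)-\psi_0+\int_{-2}^2K(\alpha)\min(|\alpha|,1)\,d\alpha<1.0651
\end{align}
and the following holds. If $F$ is given by \eqref{F} and the real elements of $\ZZ$ lie in an interval of length $\ell\ge1$, then
\[
 \int_{-2}^2K|F|^2\ge c(\ZZ)+\psi_0(2|\ZZ|-\ell)-O\big(|\ZZ'|+\ell^{1/2}+|\ZZ|\ell^{-1/2}\big).
\]
\end{proposition}

For real points, an inequality of this kind follows from any $f\ge0$ with $\hat f\le0$ outside $[-2,2]$, as in \cite{CGL}. That argument fails for complex points, because $f$ has no sign off the real axis. We therefore select a well-spaced real part of $\ZZ$, with exponential sum $G$, and apply $f$ only to it. We show that the other points contribute more to the mean square than $c$ requires, and that the excess controls a mean square of $F-G$. This lets us return from $G$ to $F$ at a cost of less than $0.00008$.

Section \ref{sec3} contains a large sieve result for sequences on the primes, and section \ref{sec4} deduces Proposition \ref{upper}. Sections \ref{sec5} and \ref{sec6} prove Proposition \ref{lower}.

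\section{large sieve result for primes}\label{sec3}
In this section $L=\log Q$, $S(\xi)=\sum a_ne(n\xi)$ and $\|a\|^2=\sum|a_n|^2$. We compare a sum over Farey fractions with a minor arc integral, as Harper and Soundararajan \cite{HS} do for lower bounds. The arcs of intermediate size are handled by the device of Bombieri and Davenport \cite{BD}. No information on zeros is needed.

\begin{lemma}\label{sieve}
Fix $\epsilon>0$. Let $(a_n)$ be supported on at most $X$ consecutive integers, where $1\le X\le Q^2$, and put $V=\E|\sum a_n\chi(n)|^2$.
\begin{itemize}
\item[(i)] We have $V\ll\|a\|^2$.
\item[(ii)] If $X\le Q^{1-\epsilon}$, then $V\le(1+o(1))\|a\|^2$.
\item[(iii)] If $Q^{1+\epsilon}\le X\le Q^{2-\epsilon}$ and $(a_n)$ is supported on primes exceeding $X$, then
\[
 V\le(1+o(1))\|a\|^2-\log\Big(\frac X{QL^7}\Big)\int_{|\xi|\le L^4/X}|S(\xi)|^2d\xi.
\]
\end{itemize}
\end{lemma}

\begin{proof}
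Part (i) is the classical large sieve \cite[Theorem 7.13]{IK}. For $(mn,q)=1$ we have
\begin{align}\label{orth}
 \sums_{\chi\,(\mathrm{mod}\,q)}\chi(m)\bar\chi(n)=\sum_{d\mid(q,m-n)}\phi(d)\mu(q/d).
\end{align}
So $\E\,\chi(m)\bar\chi(n)\ll Q^{-1}\sum_{d\mid m-n}1$ for $m\ne n$. The off-diagonal terms of $V$ are therefore $O(XL\|a\|^2/Q)$, which gives (ii).

We turn to (iii). Let $c_q$ denote the Ramanujan sum. For $(mn,k)=1$,
\[
 \frac1{\phi(k)}\sums_{\chi\,(\mathrm{mod}\,k)}\chi(m)\bar\chi(n)
 =\sum_{\substack{jq=k\\(j,q)=1}}\frac{\mu(j)}{j\phi(j)}\,\frac{c_q(m-n)}q,
\]
since both sides are multiplicative in $k$ and agree on prime powers by \eqref{orth}. Hence
\[
 \QQ V=\sum_j\frac{\mu(j)}{j\phi(j)}V_j,\qquad \QQ=\sum_j\frac{\mu(j)}{j\phi(j)}\QQ_j,
\]
where
\[
 V_j=\sum_{(q,j)=1}\frac{\Psi(jq/Q)}q\sum_{\substack{b\,(\mathrm{mod}\,q)\\(b,q)=1}}|S(b/q)|^2,\qquad
 \QQ_j=\sum_{(q,j)=1}\Psi(jq/Q)\frac{\phi(q)}q.
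\]
Only $j\ll Q$ occur. We have $\QQ_j\ll Q/j$, and the additive large sieve gives $V_j\ll(jX/Q+Q/j)\|a\|^2$. So the terms $j>J$ contribute $O((XL/Q+Q/J)\|a\|^2)$ to $\QQ V$ and $O(Q/J)$ to $\QQ$.

Let $\mathfrak M(P)$ be the union of the arcs $|\xi-b/r|\le P/(rX)$ with $r\le P$ and $(b,r)=1$. Put
\[
 I(P)=\int_{\mathfrak M(P)}|S|^2,\qquad R=X/Q,\qquad Z=L^3.
\]
We shall show that, for each fixed $j$,
\begin{align}\label{Vj}
 V_j=\QQ_j\big(\|a\|^2-I(R/Z)\big)+o(Q\|a\|^2).
\end{align}
Taking $J$ large, we then have $V=(1+o(1))\|a\|^2-I(R/Z)$.

Fix an even smooth function $w$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let
\[
 \kappa(\xi)=\sum_hw(h/X)e(h\xi)\ll X(1+X\|\xi\|)^{-2}.
\]
Then $V_j=\int_0^1|S|^2D$, where
\[
 D(\xi)=\sum_{(q,j)=1}\frac{\Psi(jq/Q)}q\sum_{\substack{b\,(\mathrm{mod}\,q)\\(b,q)=1}}\kappa(\xi-b/q).
\]
The fractions here have $q\asymp Q$ and are $\gg Q^{-2}$ apart, so $D\ll Q$ everywhere. We consider three ranges of $\xi$.

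First let $\xi$ lie on an arc of $\mathfrak M(R/Z)$ with denominator $r$. Its distance from each of these fractions is at least $1/(rq)-1/(rQZ)\gg Z/X$. Therefore $D(\xi)\ll Q/Z$.

Next let $\xi\notin\mathfrak M(RZ)$. By Dirichlet's theorem there is a reduced fraction with $|\xi-b/r|\le r^{-2}$ and $RZ<r\le Q/Z$. Vinogradov's estimate \cite[Lemma 2.2]{Va} gives, for $1\le Y\ll Q/Z$,
\begin{align}\label{vin}
 \sum_{d\le Y}\min\big(X/d,\|d\xi\|^{-1}\big)\ll(X/r+Y+r)L\ll QL/Z.
\end{align}
Expanding $\kappa$ and using $c_q(h)=\sum_{dk=q,\,d\mid h}d\mu(k)$, we get
\[
 D(\xi)-\QQ_j=\sum_{(k,j)=1}\frac{\mu(k)}k\sum_{(d,j)=1}\ \sum_{l\ne0}\Psi(jdk/Q)\,w(dl/X)\,e(dl\xi).
\]
Here $d\asymp Q/k$ and $l\ll Rk$. For $k>Z$ the sum over $l$ is $\ll\min(X/d,\|d\xi\|^{-1})$. For $k\le Z$ we sum first over $d$, in classes modulo $j$, and obtain $\ll\min(X/|l|,\|jl\xi\|^{-1})$. Since $RZ\le Q/Z$, \eqref{vin} applies in both cases. Thus $D(\xi)=\QQ_j+O(Q/L)$.

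To finish the proof of \eqref{Vj} we need $I(RZ)-I(R/Z)=o(\|a\|^2)$. Let $P\le P_0=\sqrt X/2$, so that the arcs of $\mathfrak M(P)$ are disjoint. The support of $(a_n)$ is coprime to every $r\le P_0$. The evaluation of the Gauss sums of induced characters therefore gives
\[
 \sum_{\substack{b\,(\mathrm{mod}\,r)\\(b,r)=1}}|S(b/r+\xi)|^2=\sum_{\substack{dk=r\\(d,k)=1}}\frac{\mu^2(d)}{\phi(d)}M_k(\xi),
\]
where
\[
 M_k(\xi)=\frac k{\phi(k)}\sums_{\chi\,(\mathrm{mod}\,k)}\Big|\sum_na_n\chi(n)e(n\xi)\Big|^2.
\]
Put $\nu(\xi)=\max(1,X|\xi|)$ and $G_k(y)=\sum_{d\le y,\,(d,k)=1}\mu^2(d)/\phi(d)$. It follows that
\begin{align}\label{IP}
 I(P)=\sum_k\int_{\mathbb R}M_k(\xi)\,G_k\Big(\frac P{k\nu(\xi)}\Big)d\xi.
\end{align}
We use the elementary bounds $G_k(y)\ge(\phi(k)/k)\log y$ and $G_k(Z^2y)-G_k(y)\ll\log Z$. When $P$ grows from $R/Z$ to $RZ$, the factor $G_k$ in \eqref{IP} grows by $O(\log L)$, and it changes only if $k\nu(\xi)\le RZ$. For such $k$ and $\xi$ its value at $P=P_0$ is $\gg_\epsilon L/\log L$, because $P_0/(RZ)\ge Q^{\epsilon/3}$. Hence
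\[
 I(RZ)-I(R/Z)\ll_\epsilon\frac{(\log L)^2}L\,I(P_0)=o(\|a\|^2),
\]
and \eqref{Vj} follows. Finally, the term $k=1$ of \eqref{IP} gives
\[
 I(R/Z)\ge\log(R/L^7)\int_{|\xi|\le L^4/X}|S(\xi)|^2d\xi.
\]
This proves (iii).
\end{proof}

\section{upper bound for the mean square of $F_\chi$}\label{sec4}
In this section we prove Proposition \ref{upper}. Put $u=\theta\LL\alpha$, $P(u)=F_\chi(\alpha)$ and $K_1(u)=K(\alpha)$. The range of $u$ is $|u|\le U=\log(Q^2T)-\delta\LL$, and we must show that
\begin{align}\label{goal}
 \E\int_{-U}^UK_1|P|^2\le\frac T\pi\Big(K(0)\LL^2+\int_{-U}^UK_1(u)\min(|u|,\LL)\,du+o(\LL^2)\Big).
\end{align}
From \eqref{W} we have $\int W^2\sim2T$ and
\[
 \widetilde W(y):=\int_{\mathbb R}W(r)e^{-iry}dr=\frac{2\sin Ty}y\exp\Big(-\frac{T^2y^2}{4\LL^2}\Big),\qquad
 \int\widetilde W^2\sim4\pi T.
\]
The explicit formula (see \cite[\S5.5]{IK}) reads
\[
 P(u)=M(u)-\frac1{2\pi}\sum_n\frac{\Lambda(n)}{\sqrt n}\Big(\chi(n)\widetilde W(\log n-u)+\bar\chi(n)\widetilde W(\log n+u)\Big),
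\]
where
\begin{gather*}
 M(u)=\frac1{2\pi}\int_{\mathbb R}W(r)\Omega(r)e^{iur}dr,\\
 \Omega(r)=\log\frac q\pi+\mathrm{Re}\,\frac{\Gamma'}\Gamma\Big(\frac{2-\chi(-1)}4+\frac{ir}2\Big).
\end{gather*}
By Stirling's formula and Plancherel's theorem,
\[
 \int|M|^2\sim\frac{T\LL^2}\pi,\qquad\int u^2|M(u)|^2du\ll\int|(W\Omega)'|^2\ll\LL^2.
\]
Let $\eta=\LL^2/T$, so that $\eta=o(1)$. The terms in which the argument of $\widetilde W$ exceeds $\eta$ in absolute value contribute $O(e^{-\LL^2/5})$ in all, and we discard them. For $|u|\le1/2$ only $M(u)$ remains. This range gives the term $K(0)\LL^2$ in \eqref{goal}.

Since $P(-u)=\overline{P(u)}$, we may now suppose that $1/2\le u\le U$. Put
\[
 b_n=n^{-1/2}\,\widetilde W(\log n-u)\quad\text{if }|\log n-u|\le\eta,
\]
and $b_n=0$ otherwise. This sequence is supported on at most $X=1+3\eta e^u$ consecutive integers. For fixed $0<\epsilon<\delta$ we have $X\le Q^{2-\epsilon}$.

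On this range the integral of $|M|^2$ is $O(\LL^2)$. By Lemma \ref{sieve}(i), the integrated mean square of the sum over $n=p^k$, $k\ge2$, is $O(T)$. Both are $o(T\LL^2)$. Let $a_p=b_p\log p$ for primes $p$ and $a_n=0$ otherwise, and let $V(u)$ be the quantity in Lemma \ref{sieve}. By Minkowski's inequality it is enough to prove
\begin{align}\label{goal2}
 \int_{1/2}^UK_1(u)V(u)\,du\le4\pi T\int_0^UK_1(u)\min(u,\LL)\,du+o(T\LL^2).
\end{align}

Let $I$ be a subinterval of $[1/2,U]$, and let $k(u)$ be bounded and equicontinuous as a function of $u/\LL$. Interchanging sum and integral and using Mertens' theorem, we find
\begin{align}\label{mert}
 \int_Ik(u)\sum_pb_p^2\log p\,du=4\pi T\int_Ik(u)\,du+o(T\LL).
\end{align}
The same formula holds with $\sum_nb_n^2$ in place of the sum over primes. Also $\|a\|^2=(u+O(\eta))\sum_pb_p^2\log p$.

Where $X\le Q^{1-\epsilon}$ we have $u\le\LL$, and Lemma \ref{sieve}(ii) with \eqref{mert} gives the corresponding part of \eqref{goal2}. The range $Q^{1-\epsilon}<X<Q^{1+\epsilon}$ contributes $O(\epsilon T\LL^2)$ by Lemma \ref{sieve}(i).

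Where $X\ge Q^{1+\epsilon}$ we use Lemma \ref{sieve}(iii). Let $S_0(\xi)=\sum b_ne(n\xi)$. Since $\widetilde W\ll T$ and $\widetilde W'\ll T^2$, we have $b_{n+1}-b_n\ll T^2e^{-3u/2}$. So Parseval's identity gives
\[
 \int_{L^4/X<|\xi|\le1/2}|S_0|^2\ll\frac{X^2}{L^8}\sum_n|b_{n+1}-b_n|^2\ll\frac{\eta^3T^4}{L^8}\ll\frac T{\LL^2}.
\]
From $|S|^2\ge2\,\mathrm{Re}\,S\overline{S_0}-|S_0|^2$ we deduce
\[
 \int_{|\xi|\le L^4/X}|S|^2\ge2\sum_pb_p^2\log p-\sum_nb_n^2-O\big(\|a\|\sqrt T/\LL\big).
\]
Moreover $\log(X/(QL^7))=u-\LL+O(\log\LL)$. We insert these in Lemma \ref{sieve}(iii) and integrate by means of \eqref{mert}. The last error term contributes $O(T\LL^{3/2})$, by Cauchy's inequality. The main terms give the integral of
\[
 4\pi TK_1(u)\big(u-(u-\LL)\big)=4\pi TK_1(u)\LL.
\]
As $\epsilon$ is arbitrary, \eqref{goal2} follows. This proves Proposition \ref{upper}.

\section{removal of the zeros off the critical line}\label{sec5}
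For Hermitian operators of finite rank we write $\|A\|^2=\tr A^2$. For $\lambda>0$ let
\[
 \omega_\lambda(y)=y^2-(y-\lambda)_+^2,
\]
which is a convex function. The next inequality is due to Knausg\aa rd \cite[Lemma 2.1]{Kn} and extends one in \cite{AF}. We include its short proof.

\begin{lemma}\label{clip}
If $Y$ is positive semidefinite and $B$ has at most $n$ positive eigenvalues, then
\[
 \|Y+B\|^2\ge\tr\omega_\lambda(Y)+2\lambda\tr B-\lambda^2n.
\]
\end{lemma}

\begin{proof}
Write $B=B_+-B_-$ with $B_\pm\ge0$ and $B_+B_-=0$. Then $\|Y+B\|^2\ge\|Y-B_-\|^2+\|B_+\|^2$, and $\|B_+\|^2\ge2\lambda\tr B_+-\lambda^2n$. Also
\[
 \|Y-B_-\|^2+2\lambda\tr B_-\ge\|Y\|^2-2\tr\big((Y-\lambda)_+B_-\big)+\|B_-\|^2\ge\tr\omega_\lambda(Y).\qedhere
\]
\end{proof}

We follow \cite{AF,La} in attaching an operator to the sum \eqref{F}. Let $v_0$ be an even probability density on $[-1,1]$, and let $A_F$ act on $L^2[-1,1]$ with kernel $\sqrt{v_0(x)v_0(y)}\,F(x-y)$. Then $A_F$ is Hermitian and linear in $F$, and
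\begin{align}\label{norm}
 \tr A_F=F(0),\qquad\|A_F\|^2=\int_{-2}^2(v_0*v_0)|F|^2.
\end{align}
Put $e_z(y)=\sqrt{v_0(y)}\,e(zy)$. A real point $x$ contributes to $A_F$ a multiple of the rank one projection $e_xe_x^*$. A pair of conjugate points contributes an operator $we_ze_{\bar z}^*+\bar we_{\bar z}e_z^*$, which has at most one positive eigenvalue, whatever the multiplicity.

From now on let
\[
 v(y)=0.63-0.384y^2\quad(|y|\le1),\qquad\Phi=v*v,
\]
with $v=0$ elsewhere. Separating close points and bounding the rest by a majorant is a step used in \cite{Kn}, where it is also credited to Freund and D'Souza. The new feature of the following lemma is the term in $F-G$.

\begin{lemma}\label{remove}
Let $F$ be as in \eqref{F}. There is a multiset $\RR$, consisting of some real points of $\ZZ$ of multiplicity at most $2$ taken with their full multiplicity, such that $G(\alpha)=\sum_{x\in\RR}e(\alpha x)$ satisfies
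\[
 \int\Phi|F|^2\ge\int\Phi|G|^2+\frac1{16}\int\Phi|F-G|^2+c(\ZZ\setminus\RR)+0.024\,|\ZZ\setminus\RR|-O(|\ZZ'|).
\]
\end{lemma}

\begin{proof}
Take $v_0=v/1.004$, which has integral $1$. Since $1.004>1$, it is enough to prove the inequality with $v_0*v_0$ in place of $\Phi$. For real $x,x'$ we have $\langle e_x,e_{x'}\rangle=g(x-x')$, where
\[
 g(x)=\frac1{1.004}\Big(0.492\,\frac{\sin t}t+1.536\,\frac{\sin t-t\cos t}{t^3}\Big),\qquad t=2\pi x.
\]
The function $g(x)=\int v_0(y)\cos(2\pi xy)\,dy$ decreases on $[0,1/2]$, and $g(0.42)>0.321$.

Consider the real points of $\ZZ$ of multiplicity $1$ or $2$. Call a set of them a \emph{cluster} if its diameter is less than $0.42$ and its multiplicities are $(1,1,1)$, $(2,1)$ or $(2,2)$. Remove clusters one at a time until none is left, and let $\RR$ be what remains. If $x_1\le x_2\le\cdots$ lists $\RR$ with multiplicity, then $x_{j+2}-x_j\ge0.42$. So $\RR$ is the union of two $0.42$-separated sets.

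Since $(\sin t/t)^2\ge1-t^2/3$ and $(0.42\pi)^2/3<0.384/0.63$, we have
\[
 v_0(y)\le v_0(0)\Big(\frac{\sin0.42\pi y}{0.42\pi y}\Big)^2.
\]
The Fourier transform of the right side vanishes outside $(-0.42,0.42)$, and its integral is $v_0(0)/0.42<3/2$. Hence $\|\sum t_xe_x\|_{L^2}^2\le\frac32\sum|t_x|^2$ when $x$ runs over a $0.42$-separated set. It follows that the eigenvalues of $A_G$ lie in $[0,3]$.

Write $A_F=A_G+C+B$, where $C$ comes from the clusters. Then $B$ comes from the real points of multiplicity at least $3$, the non-real points of $\ZZ$, and $\ZZ'$. Put $\tau=15/16$ and $\lambda=3/\tau=3.2$. By \eqref{norm}, the quantity to be bounded below is
\[
 \Sigma=\|A_F\|^2-\|A_G\|^2-\tfrac1{16}\|C+B\|^2=\tau\big(\|A_G/\tau+C+B\|^2-\|A_G/\tau\|^2\big).
\]
We apply Lemma \ref{clip} with $Y=A_G/\tau+C$. The nonzero eigenvalues of $Y$ are those of the Gram matrix of the vectors $\sqrt{m_x/\tau}\,e_x$ ($x$ in $\RR$) and $\sqrt{m_x}\,e_x$ ($x$ in a cluster), where $m_x$ is the multiplicity. By Jensen's inequality, the trace of a convex function of a Hermitian matrix does not increase when the entries outside given diagonal blocks are deleted. The block of $\RR$ has eigenvalues at most $\lambda$, so it contributes exactly $\|A_G/\tau\|^2$. Therefore
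\begin{align}\label{Sigma}
 \Sigma\ge\sum_\Gamma\tau\tr\omega_\lambda(\Gamma)+6\tr B-9.6\,n,
\end{align}
where $\Gamma$ runs over the blocks of the clusters and $n$ is the number of positive eigenvalues of $B$.

Let $g_0=0.321$. A block of type $(1,1,1)$ or $(2,1)$ has trace $3<\lambda$, so $\tr\omega_\lambda(\Gamma)=\tr\Gamma^2$. A block of type $(2,2)$ has eigenvalues $2\pm2g$ with $g\ge g_0$, and by convexity $\tr\omega_\lambda(\Gamma)$ is least at $g=g_0$. We now compare the contribution of each part of $\ZZ\setminus\RR$ to \eqref{Sigma} with the amount that the lemma requires.
\[
\begin{array}{l|l|l}
 \text{part}&\text{contributes at least}&\text{required}\\\hline
 \text{cluster }(1,1,1)&\tau(3+6g_0^2)>3.39&3.072\\
 \text{cluster }(2,1)&\tau(5+4g_0^2)>5.073&5.072\\
 \text{cluster }(2,2)&\tau(8+8g_0^2)>8.27&8.096\\
 \text{real point, multiplicity }m\ge3&6m-9.6&3.024m-2\\
 \text{conjugate pair, multiplicity }m\ge1&12m-9.6&6.048m-4
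\end{array}
\]
In every row the contribution is large enough. Finally, $\ZZ'$ contributes $O(|\ZZ'|)$ to $\tr B$ and to the bound for $n$.
\end{proof}

\section{choice of the test function}\label{sec6}
Let $(t_0,\dots,t_9)=(24,69,109,130,142,142,130,109,69,24)$ and
\[
 f(x)=\Big(1+4.2252\sin^2\frac{\pi x}4\Big)\bigg|\frac1{948}\sum_{j=0}^9t_je(jx/4)\bigg|^2\Big(\frac{\sin(\pi x/4)}{\pi x/4}\Big)^4.
\]
Then $f$ is even, $f\ge0$ and $f(0)=1$. Write $\hat f(\alpha)=\int f(x)e(-\alpha x)\,dx$, and put $\psi=\Phi-\hat f$ on $[-2,2]$.

\begin{lemma}\label{num}
We have $\hat f(\alpha)\le0$ for $|\alpha|\ge2$. Also $0<\psi(0)<0.012$, and $\psi+\Phi/16>0$ on $[-2,2]$. Moreover
\begin{align}
 \hat f(0)+\int_{-2}^2\hat f(\alpha)\min(|\alpha|,1)\,d\alpha&<1.06502,\label{n1}\\
 \int_{-2}^2\frac{\psi(\alpha)^2}{\psi(\alpha)+\Phi(\alpha)/16}\min(|\alpha|,1)\,d\alpha&<0.000079.\label{n2}
\end{align}
\end{lemma}

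\begin{proof}
Let $B$ be the fourfold convolution of the indicator function of $[-1/2,1/2]$. Then
\[
 \hat f(\alpha)=\frac4{948^2}\sum_{|k|\le10}a_kB(4\alpha-k),
\]
where $a_k=b_k+1.0563(2b_k-b_{k-1}-b_{k+1})$ and $b_k=\sum_jt_jt_{j+k}$. The exact values of $a_k=a_{-k}$ are
\[
\begin{array}{lll}
 a_0=118674.9036,&a_1=112169.2472,&a_2=95934.4438,\\
 a_3=75365.1792,&a_4=53880.5525,&a_5=33721.612,\\
 a_6=16987.0842,&a_7=5125.5696,&a_8=-855.1035,\\
 a_9=-1705.608,&a_{10}=-608.4288.
\end{array}
\]
For $\alpha\ge9/4$ only $a_8,a_9,a_{10}$ occur. On $[2,9/4]$ the Bernstein coefficients of the cubic $\hat f$ are positive multiples of
\[
 a_7+4a_8+a_9=-0.4524,\qquad 2a_8+a_9,\qquad a_8+2a_9,\qquad a_8+4a_9+a_{10}.
\]
All of these are negative, so $\hat f\le0$ for $|\alpha|\ge2$.

Since $\int\hat f=1$, the left side of \eqref{n1} is $1+948^{-2}\sum_{|k|\le10}m_{|k|}a_k$, where
\[
 m_k=4B(k)-\int(1-|y|/4)_+B(y-k)\,dy-\int_{|y|>8}B(y-k)\,dy.
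\]
For $k=0,\dots,10$ the numbers $480m_k$ are
\[
 856,\ -38,\ -240,\ -121,\ -28,\ -1,\ 0,\ -20,\ -240,\ -460,\ -480.
\]
This gives $1+58433.066\ldots/898704=1.065019\ldots$, and \eqref{n1} follows.

For $0\le\alpha\le2$ we have exactly
\[
 \Phi(\alpha)=0.5302224-0.060516\alpha-0.385536\alpha^2+0.16128\alpha^3-0.0049152\alpha^5.
\]
On $I_j=[j/4,(j+1)/4]$ write $x=4\alpha-j$. Then
\[
 10^6\psi=s_0+s_1x+s_2x^2+s_3x^3-24jx^4-4.8x^5.
\]
The table gives the $s_i$ to within $0.1$. It also gives an upper bound $J_j$ for $10^9\int_{I_j}\psi^2\min(\alpha,1)\,d\alpha$, which is the integral of a polynomial, and a lower bound $D_j$ for $10^3(\psi+\Phi/16)$ on $I_j$. The last function is decreasing, so $D_j$ is read off at the right endpoint.
\[
\begin{array}{c|rrrr|rr}
 j&s_0&s_1&s_2&s_3&J_j&D_j\\\hline
 0&11669.7&-15129.0&4859.7&85.3&662&32.3\\
 1&1480.9&-5177.8&5067.5&-1529.8&20&26.2\\
 2&-188.0&247.8&286.0&-208.3&2&21.0\\
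 3&84.6&-21.1&-674.9&425.6&4&14.7\\
 4&-262.7&-406.3&121.8&195.1&41&9.0\\
 5&-452.8&14.7&83.2&245.4&38&4.7\\
 6&-234.3&413.4&51.5&44.4&4&1.8
\end{array}
\]
In particular $\psi(0)=0.01166\ldots$. The range $|\alpha|\le7/4$ contributes at most $2\cdot10^{-6}\sum J_j/D_j<73\cdot10^{-6}$ to \eqref{n2}.

On $[7/4,2]$ put $x=8-4\alpha$. Then
\[
 10^6\psi=0.34-73.3x+391.2x^2-4.9x^3-192x^4+4.8x^5,
\]
with the constant term correct to within $0.01$ and the others to within $0.1$. Hence
\[
 10^6|\psi|\le0.4+141x,\qquad 10^6(\psi+\Phi/16)\ge0.3+870x(1+x).
\]
By Cauchy's inequality the integrand in \eqref{n2} is at most
\[
 10^{-6}\Big(\frac{0.4^2}{0.3}+\frac{141^2x}{870(1+x)}\Big)<12\cdot10^{-6}.
\]
So the range $7/4\le|\alpha|\le2$ contributes less than $6\cdot10^{-6}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Let $\psi_0=\psi(0)$. For a small $\epsilon>0$ put
\[
 h(\alpha)=(1-|\alpha|/\epsilon)_+,\qquad\psi_1=\psi-\psi_0h,\qquad
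 K=\Phi-\psi_1+\frac{\psi_1^2}{\psi_1+\Phi/16}.
\]
On $[-\epsilon,\epsilon]$ we have $\psi_1\ge-O(\epsilon)$. So the denominator is bounded away from zero on $[-2,2]$, uniformly for small $\epsilon$. Since $\psi_1(0)=0$, we have $K(0)-\psi_0=\hat f(0)$. As $\epsilon\to0$, the left side of \eqref{const} therefore tends to the sum of the left sides of \eqref{n1} and \eqref{n2}. We fix $\epsilon$ so that \eqref{const} holds.

For real $a,b$ with $a+b>0$ and complex $F,G$, completing the square gives
\[
 a|G|^2+b|F-G|^2\ge\frac{ab}{a+b}|F|^2.
\]
We take $a=\psi_1$ and $b=\Phi/16$. Then $K=\Phi-ab/(a+b)\ge\Phi-b\ge0$. With $\RR$ and $G$ from Lemma \ref{remove} we obtain
\begin{align}\label{chain}
 \int_{-2}^2K|F|^2&\ge\int_{-2}^2\Big(\Phi|F|^2-\psi_1|G|^2-\frac\Phi{16}|F-G|^2\Big)\notag\\
 &\ge\int_{-2}^2(\hat f+\psi_0h)|G|^2+c(\ZZ\setminus\RR)+0.024\,|\ZZ\setminus\RR|-O(|\ZZ'|).
\end{align}
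The points of $\RR$ are real and have multiplicity at most $2$. So the signs of $\hat f$ and $f$ give
\[
 \int_{-2}^2\hat f|G|^2\ge\int_{\mathbb R}\hat f|G|^2=\sum_{x,x'\in\RR}f(x-x')\ge c(\RR).
\]
Let $I$ be the given interval, extended by $\ell^{1/2}$ at each end, and let $G_0(\alpha)=\int_Ie(\alpha y)\,dy$. The Fej\'er kernel $\hat h$ has integral $1$ and is $O(x^{-2})$. From $|G|^2\ge2\,\mathrm{Re}\,G\overline{G_0}-|G_0|^2$ and $0\le h\le1$ we get
\[
 \int h|G|^2\ge2\sum_{x\in\RR}\int_I\hat h(x-y)\,dy-|I|\ge2|\RR|-\ell-O\big(\ell^{1/2}+|\ZZ|\ell^{-1/2}\big).
\]
We insert both bounds in \eqref{chain}. Since $c(\RR)+c(\ZZ\setminus\RR)=c(\ZZ)$ and $2\psi_0<0.024$, the proposition follows.
\end{proof}

\section{completion of the proof}
Let $H=T\LL^{-1/3}$. For each $\chi$, let $\ZZ$ consist of the $z_\rho$ with $|\gamma|\le T-H$. Let $\ZZ'$ consist of those with $T-H<|\gamma|\le T+H$, with weights $W(r_\rho)$.

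For $|\mathrm{Im}\,r|\le1/2$, the definition \eqref{W} shows that $|W(r)|\le2$. It also shows that $W(r)$ differs from the indicator function of $|\mathrm{Re}\,r|\le T$ by
\[
 O\big(\exp(-\LL^2(|\mathrm{Re}\,r|-T)^2/T^2)\big).
\]
Moreover $|e(\alpha z_\rho)|\le QT$ for $|\alpha|\le2$. So the sum $F$ in \eqref{F} satisfies
\[
 F(\alpha)=F_\chi(\alpha)+O\big(\exp(-\tfrac12\LL^{4/3})\big),\qquad|\alpha|\le2,
\]
and Proposition \ref{upper} holds with $F$ in place of $F_\chi$. By \eqref{count}, $|\ZZ|\sim\NN$ and $|\ZZ'|=o(\NN)$. The real elements of $\ZZ$ lie in an interval of length $\ell=\NN$, and $d(\ZZ)\le N_d(T,\chi)$.

Suppose first that $T\le Q^\delta$, and take $A=1$. Then $\theta\ge1-\delta$. Let $C_0<1.0651$ be the left side of \eqref{const}. Propositions \ref{upper} and \ref{lower} give
\[
 3\NN-2\,\E\,N_d(T,\chi)\le\big(C_0+O(\delta)+o(1)\big)\NN,
\]
where the constant in $O(\delta)$ is absolute. For $\delta$ small and $Q$ large we conclude that
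\[
 N_d(T,Q)\ge\tfrac12(3-1.0651)\,N(T,Q)=0.96745\,N(T,Q).
\]
Every zero that is not simple has multiplicity at least $2$, so
\[
 N_s(T,Q)\ge2N_d(T,Q)-N(T,Q)\ge0.9349\,N(T,Q).
\]
This proves Theorem \ref{thm1}.

For Theorem \ref{thm2} we combine Proposition \ref{upper} with the count of \cite{AF}. Take $v_0=1/2$ in \eqref{norm}, so that $v_0*v_0=(2-|\alpha|)/4$. Let $n_0$ be the number of simple real points of $\ZZ$, and let $Y$ be their contribution to $A_F$. Since $\omega_2(y)\ge2y-1$ for $y\ge0$, we have $\tr\omega_2(Y)\ge n_0$. The operator $A_F-Y$ has trace $|\ZZ|-n_0+O(|\ZZ'|)$ and at most $(|\ZZ|-n_0)/2+|\ZZ'|$ positive eigenvalues. Lemma \ref{clip} with $\lambda=2$ now gives
\[
 \int_{-2}^2\frac{2-|\alpha|}4|F(\alpha)|^2d\alpha\ge2|\ZZ|-n_0-O(|\ZZ'|).
\]
By Proposition \ref{upper}, the average of the left side is at most
\[
 \Big(\frac1{2\theta}+\int_{-2}^2\frac{2-|\alpha|}4\min(\theta|\alpha|,1)\,d\alpha+o(1)\Big)\NN
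 =\Big(1+\frac1{3(\Delta-\delta)^2}+o(1)\Big)\NN.
\]
Since $n_0\le N_{0,s}(T,\chi)$ and $\delta$ is arbitrary, Theorem \ref{thm2} follows.

\medskip
{\bf Remark.} In \cite{Wu} the sums carry the further condition $q\le Q$. Both theorems remain true with this condition: approximate the truncated weight from below by smooth weights, and use that \eqref{const} is strict.

We have not proved that almost all zeros are simple, and Theorem \ref{thm1} does not improve on \cite{CGL,Xu} when GRH is assumed. Nor does it place its simple zeros on the critical line. For that, the last row of the table in Lemma \ref{remove} would have to supply more than $4$ when $m=1$, and it supplies $2.4$.

\end{document}
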